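\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\U}{U_\alpha}
\newcommand{\A}{\mathcal A}
\newcommand{\Len}{\mathcal L}

\title[A short proof of hyperbolic scattering with strong forces]{A short proof of hyperbolic scattering in the planar $n$-body problem with strong force potentials}
\author{Claude}
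\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lie and Yu showed that in the planar $n$-body problem with a homogeneous strong force potential, any two normalized collision-free configurations are joined by infinitely many scattering orbits of each positive energy. We give a short proof. Each orbit comes from a single minimization of a renormalized action on the whole real line, and the topological condition for coercivity is checked by an elementary count in a free group.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $n\ge2$ bodies with masses $m_i>0$ and positions $q_i\in\R^2=\C$ interact through the potential
\[
 \U(q)=\sum_{1\le i<j\le n}\frac{m_im_j}{|q_i-q_j|^\alpha},\qquad \alpha>0.
\]
The force is called \emph{strong} if $\alpha\ge2$. We work in the space $E$ of configurations with $\sum_i m_iq_i=0$, equipped with the inner product $\ip{x}{y}=\sum_i m_i\langle x_i,y_i\rangle$ and its norm $\norm{\cdot}$. If $\nabla_M$ denotes the corresponding gradient, Newton's equation is
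\begin{equation}\label{eq:system}
 \ddot q=\nabla_M\U(q),
\end{equation}
and its solutions have constant energy $h=\frac12\norm{\dot q}^2-\U(q)$. Let $\Delta\subset E$ be the collision set, where $q_i=q_j$ for some $i\ne j$ and $\U=+\infty$. Put
\[
 E^*=E\setminus\Delta,\qquad S=\{s\in E:\norm s=1\},\qquad S^*=S\setminus\Delta.
\]

Following Chazy \cite{Chazy}, a motion is \emph{hyperbolic} if the bodies have pairwise distinct limiting velocities. For $h>0$ and $a,b\in S^*$, an \emph{$h$-energy scattering orbit between $a$ and $b$} is a solution $q:\R\to E^*$ of energy $h$ which is hyperbolic in both time directions and satisfies
\begin{equation}\label{eq:asym}
 q(t)=z(t)+o(|t|)\quad(t\to\pm\infty),\qquad\text{where}\quad
 z(t)=\begin{cases}-\sqrt{2h}\,t\,a,&t\le0,\\ \phantom{-}\sqrt{2h}\,t\,b,&t\ge0.\end{cases}
\end{equation}

On a half-line, hyperbolic solutions with given initial and limiting configurations were constructed in \cite{MV,LYZ,PT,Yu,BPT}. Much less is known when both limits are prescribed; for the Newtonian case $\alpha=1$ see \cite{DMMY,Moeckel,Mont25}. For strong forces the question was settled by Lie and Yu.

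\begin{theorem}[Lie--Yu \cite{LY}]\label{thm:main}
Let $\alpha\ge2$, $h>0$ and $a,b\in S^*$. There are infinitely many $h$-energy scattering orbits between $a$ and $b$, no two of which differ by a time translation.
\end{theorem}

The purpose of this paper is to give a simpler proof. As in the work of Gordon \cite{Gordon} and Montgomery \cite{Mont98} on periodic orbits, a topological constraint keeps minimizing sequences from escaping. We use the constraint found in \cite{LY}. For a class $\Gamma$ of paths in $S^*$ from $a$ to $b$, modulo homotopy with fixed ends, let
\[
 \ell(\Gamma)=\inf_{s\in\Gamma}\Len(s),
\]
where $\Len$ is the length measured with $\norm{\cdot}$. The proof then has two independent parts. The first is \cite[Theorem 1.3]{LY}.

\begin{theorem}\label{thm:class}
Let $\alpha\ge2$, $h>0$ and $a,b\in S^*$. If $\ell(\Gamma)>\pi$, there is an $h$-energy scattering orbit $q$ between $a$ and $b$ whose normalized curve $q/\norm q$, extended to $[-\infty,+\infty]$, belongs to $\Gamma$.
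\end{theorem}

For the second part, fix a smooth path $\eta$ from $a$ to $b$ in the connected manifold $S^*$. For $k\in\Z$ let $R_a^k(u)=e^{2\pi\ii ku}a$, $0\le u\le1$, and let $\Gamma_k$ be the class of $R_a^k$ followed by $\eta$. It was shown in \cite{LY} that $\ell(\Gamma_k)\to\infty$ as $|k|\to\infty$. Our argument gives an explicit rate.

\begin{proposition}\label{prop:coercive}
Let $M=\sum_i m_i$, $m_*=\min_i m_i$ and $\delta=\frac1{2n}\sqrt{m_*/(2M)}$. For all $k\in\Z$,
\[
 \ell(\Gamma_k)\ge\delta\Bigl(\frac{|k|}{n^2}-1\Bigr)-\Len(\eta).
\]
\end{proposition}

Theorem~\ref{thm:main} follows at once. Theorem~\ref{thm:class} applies to $\Gamma_k$ whenever $|k|$ is large. These classes are distinct, since the total change of $\arg(q_1-q_2)$ along $\Gamma_k$ is $2\pi k$ plus a constant, and a time translation does not change the class of an orbit.

Let us compare the two proofs. In \cite{LY}, Theorem~\ref{thm:class} is obtained from Jacobi geodesics joining $Ra$ to $Rb$, by letting $R\to\infty$. This requires the completeness of the Jacobi metric, a cone estimate, the Lagrange--Jacobi identity, and uniform bounds on travel times and mutual distances. None of these is needed here. We minimize one functional on paths defined on all of $\R$, and the asymptotics \eqref{eq:asym} are built into its domain. The functional is a two-sided version of the renormalized action that Polimeni and Terracini \cite{PT} use on a half-line; see also \cite{BDFT,BPT}. A boundary term makes it invariant under time translations. Its coercivity comes from the length inequality of \cite[Lemma 3.1]{LY}, which we reprove in a few lines.

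The divergence of $\ell(\Gamma_k)$ is deduced in \cite{LY} from Malyutin's fractional Dehn twist quasimorphism \cite{Malyutin}, through a local analysis near $\Delta$ and a compactness argument. We keep the idea that a short arc in $S^*$ only braids the bodies within separate groups. But we read the braid directly from a projection, and replace the quasimorphism by a count of letters in a reduced word. Only Artin's classical description of braids is quoted.

\section{Positive energy solutions and the renormalized action}\label{sec:action}

Fix $\alpha\ge2$, $h>0$, $a,b\in S^*$ and a class $\Gamma$, and let $z$ be the broken line in \eqref{eq:asym}. On the space
\[
 X=\{q\in H^1_{\mathrm{loc}}(\R,E):\ \dot q-\dot z\in L^2(\R,E)\}
\]
define the renormalized action
\begin{equation}\label{eq:action}
 \A(q)=\int_\R\Bigl(\tfrac12\norm{\dot q-\dot z}^2+\U(q)\Bigr)\dd t-\sqrt{2h}\,\ip{a+b}{q(0)}\ \in(-\infty,+\infty].
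\end{equation}
By the Cauchy--Schwarz inequality, every $q\in X$ satisfies
\begin{equation}\label{eq:sqrt}
 \norm{q(t)-z(t)}\le\norm{q(0)}+|t|^{1/2}\norm{\dot q-\dot z}_{L^2}.
\end{equation}
Thus \eqref{eq:asym} holds automatically. If $q\in X$ is collision-free, then $q/\norm q$ extends to a continuous path $[-\infty,+\infty]\to S^*$ from $a$ to $b$. Let $X_\Gamma$ be the set of collision-free $q\in X$ for which this path belongs to $\Gamma$.

We have $\frac12\norm{\dot q-\dot z}^2=\frac12\norm{\dot q}^2+h-\ip{\dot q}{\dot z}$, and $\dot z$ is constant on each half-line. Integrating the last term cancels the term containing $q(0)$ in \eqref{eq:action}, and leaves
\begin{equation}\label{eq:limit}
 \A(q)=\lim_{t_\pm\to\pm\infty}\left[\int_{t_-}^{t_+}\Bigl(\tfrac12\norm{\dot q}^2+\U(q)+h\Bigr)\dd t-\sqrt{2h}\,\bigl(\ip{a}{q(t_-)}+\ip{b}{q(t_+)}\bigr)\right].
\end{equation}
Time translations preserve $X$ and $X_\Gamma$, since $\dot z(\cdot+\tau)-\dot z\in L^2$. By \eqref{eq:limit} they also preserve $\A$.

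\begin{lemma}\label{lem:coercive}
Let $q\in X_\Gamma$ and $\rho=\min_\R\norm q$. Then $\A(q)\ge\sqrt{2h}\,(\ell(\Gamma)-\pi)\,\rho$.
\end{lemma}

\begin{proof}
Write $q=rs$ with $r=\norm q$. Since $r>0$ and $r\to\infty$ at both ends, the minimum $\rho$ is positive and is attained at some time $t_0$. For $x\ge\rho$ put
\[
 F(x)=\sqrt{x^2-\rho^2}-\rho\arccos(\rho/x),\qquad\text{so that}\quad F(\rho)=0,\quad F'(x)=\sqrt{1-\rho^2/x^2}.
\]
The function $F(x)-x$ decreases to $-\pi\rho/2$ as $x\to\infty$, so $F(x)\ge x-\pi\rho/2$. Since $(F'(r),\rho/r)$ is a unit vector,
\[
 \norm{\dot q}=\sqrt{\dot r^2+r^2\norm{\dot s}^2}\ge F'(r)|\dot r|+\rho\norm{\dot s}.
\]
For $t_-<t_0<t_+$, integration over $[t_-,t_0]$ and $[t_0,t_+]$ gives
\[
 \int_{t_-}^{t_+}\norm{\dot q}\dd t\ge r(t_-)+r(t_+)-\pi\rho+\rho\int_{t_-}^{t_+}\norm{\dot s}\dd t.
\]
Now $\frac12\norm{\dot q}^2+\U(q)+h\ge\sqrt{2h}\norm{\dot q}$, while $\ip{a}{q}\le r$ and $\ip{b}{q}\le r$. So the bracket in \eqref{eq:limit} is at least $\sqrt{2h}\,\rho\bigl(\int_{t_-}^{t_+}\norm{\dot s}\dd t-\pi\bigr)$. The last integral tends to $\Len(s)\ge\ell(\Gamma)$.
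\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

Assume $\ell(\Gamma)>\pi$. We show that $\A$ attains its infimum on $X_\Gamma$, and that a minimizer is the required orbit.

The infimum is nonnegative by Lemma~\ref{lem:coercive}. To see that it is finite, take a smooth representative $\gamma:[-1,1]\to S^*$ of $\Gamma$. The path equal to $\sqrt{2h}\,\gamma$ on $[-1,1]$ and to $z$ elsewhere lies in $X_\Gamma$. Its renormalized action is finite because $\U(z(t))=O(|t|^{-\alpha})$.

Let $q^\nu\in X_\Gamma$ be a minimizing sequence, translated in time so that $\norm{q^\nu}$ is smallest at $t=0$. By Lemma~\ref{lem:coercive} the points $q^\nu(0)$ are bounded. By \eqref{eq:action}, the functions $\dot q^\nu-\dot z$ are then bounded in $L^2$. Along a subsequence, $q^\nu(0)$ converges and $\dot q^\nu-\dot z$ converges weakly in $L^2$, so $q^\nu$ converges locally uniformly to some $q\in X$. Weak lower semicontinuity of the norm and Fatou's lemma give
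\[
 \A(q)\le\inf_{X_\Gamma}\A<\infty.
\]

The path $q$ is collision-free. Indeed, if $q_i(t_0)=q_j(t_0)$ with $i\ne j$, then $|q_i(t)-q_j(t)|=O(|t-t_0|^{1/2})$ because $q\in H^1_{\mathrm{loc}}$. So near $t_0$ the potential is at least a positive multiple of $|t-t_0|^{-\alpha/2}$, which is not integrable for $\alpha\ge2$.

Next we check the homotopy class. By \eqref{eq:sqrt}, the curves $s^\nu=q^\nu/\norm{q^\nu}$ tend to $a$ and $b$ at the two ends uniformly in $\nu$. Together with the locally uniform convergence, this shows that $s^\nu\to s=q/\norm q$ uniformly on $[-\infty,+\infty]$. The image of $s$ is compact and disjoint from $\Delta$. For large $\nu$ the segments from $s(t)$ to $s^\nu(t)$ therefore avoid $\Delta$, and their radial projections give a homotopy in $S^*$ with fixed ends. Hence $q\in X_\Gamma$, and $q$ is a minimizer.

If $\varphi\in C_c^\infty(\R,E)$, then $q+\varepsilon\varphi\in X_\Gamma$ for small $|\varepsilon|$. By \eqref{eq:limit}, such a variation changes $\A$ exactly as it changes the usual action $\int(\frac12\norm{\dot q}^2+\U(q))\dd t$ on a compact interval containing the support of $\varphi$. So $q$ is a classical solution of \eqref{eq:system}.

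Finally, since $a,b\notin\Delta$, \eqref{eq:sqrt} shows that all mutual distances grow linearly in $|t|$. Thus $\U(q(t))\to0$ and $\ddot q(t)=O(|t|^{-\alpha-1})$ as $t\to\pm\infty$. It follows that $\dot q$ has limits at both ends, and by \eqref{eq:asym} they are $-\sqrt{2h}\,a$ and $\sqrt{2h}\,b$. So $q$ is hyperbolic in both directions, and its energy is $h$. \qed

\section{Proof of Proposition \ref{prop:coercive}}\label{sec:topology}

If $s\in\Gamma_k$, then $s$ followed by the reverse of $\eta$ is a closed curve of length $\Len(s)+\Len(\eta)$ homotopic to $R_a^k$. So it is enough to prove that every rectifiable closed curve $\gamma$ in $S^*$ homotopic to $R_a^k$ satisfies
\begin{equation}\label{eq:loop}
 |k|\le n^2\bigl(\Len(\gamma)/\delta+1\bigr).
\end{equation}
For $n=2$ the space $S^*$ is a unit circle, so $\Len(\gamma)\ge2\pi|k|$ and \eqref{eq:loop} holds. From now on let $n\ge3$.

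We recall two textbook facts about the braid group $B_n$ and its standard generators $\sigma_1,\dots,\sigma_{n-1}$; see \cite{Artin} or \cite[Chapter 1]{Birman}.

First, consider a closed curve in $E^*$ in general position. This means that the real parts of the bodies are distinct except at finitely many times, at each of which exactly two of them cross. Write $\sigma_p^{\pm1}$ whenever the $p$-th and $(p+1)$-th bodies from the left exchange places, with the sign recording which passes above the other. The resulting word defines an element of $B_n$, and freely homotopic curves give conjugate elements. The class of $R_a^k$ corresponds to $Z^k$, where $Z=(\sigma_1\cdots\sigma_{n-1})^n$ is the full twist. As $Z$ is central, every such curve freely homotopic to $R_a^k$ gives exactly $Z^k$.

Second, $B_n$ acts by automorphisms on the free group $F_n=\langle x_1,\dots,x_n\rangle$ through
\begin{equation}\label{eq:artin}
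 \sigma_i:\quad x_i\mapsto x_ix_{i+1}x_i^{-1},\qquad x_{i+1}\mapsto x_i,\qquad x_j\mapsto x_j\quad(j\ne i,i+1),
\end{equation}
and $Z$ acts by $w\mapsto cwc^{-1}$, where $c=x_1\cdots x_n$. (The last assertion follows by iterating the formula $\sigma_1\cdots\sigma_{n-1}(x_i)=x_1x_{i+1}x_1^{-1}$, with indices modulo $n$.)

Call a braid \emph{split} if, for some $p\in\{1,\dots,n-1\}$, it can be written without $\sigma_p^{\pm1}$. Since $n\ge3$, each single letter $\sigma_i^{\pm1}$ is split. The next lemma is also a consequence of the properties of Malyutin's quasimorphism \cite{Malyutin}, but it has a direct proof. Following the initial letters of a reduced word under \eqref{eq:artin} is a device used by Larue \cite{Larue} in connection with the braid ordering.

\begin{lemma}\label{lem:split}
If $Z^k$ is a product of $N$ split braids, then $|k|\le N$.
\end{lemma}

\begin{proof}
For $w\in F_n$, let $\mu(w)$ be the largest $m\ge0$ such that the reduced word of $w$ begins with $(x_1\cdots x_n)^m$. We claim that a split braid $\beta$ lowers $\mu$ by at most one.

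Suppose $\beta$ is written without $\sigma_p^{\pm1}$. By \eqref{eq:artin}, it restricts to automorphisms of
\[
 F'=\langle x_1,\dots,x_p\rangle\qquad\text{and}\qquad F''=\langle x_{p+1},\dots,x_n\rangle,
\]
and it fixes $c'=x_1\cdots x_p$ and $c''=x_{p+1}\cdots x_n$. Cut the reduced word of $w$ into maximal blocks lying alternately in $F'$ and $F''$. Each block is sent by $\beta$ to a nontrivial element of the same subgroup, so there is no cancellation between the images of different blocks. If $\mu(w)=m\ge1$, the first $2m-1$ blocks are $c',c'',\dots,c'',c'$, and they are fixed by $\beta$. Hence $\mu(\beta(w))\ge m-1$, as claimed.

Inverses of split braids are split, so $Z^{-|k|}$ is a product of $N$ split braids. It sends the reduced word $c^{|k|}x_1c^{-|k|}$, for which $\mu=|k|$, to $x_1$, for which $\mu=0$. Thus $N\ge|k|$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:loop}]
Cut $\gamma$ into $N\le\Len(\gamma)/\delta+1$ arcs of length at most $\delta$. We first show that each arc has a \emph{wall}: a fixed vertical or horizontal line which has bodies on both sides and is met by no body along the arc.

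Let $s\in S$ be the initial point of the arc, and let $d$ be the longer side of the smallest rectangle with vertical and horizontal sides containing $s_1,\dots,s_n$. The rectangle contains the center of mass $0$, so $1=\norm s^2\le2Md^2$. Along the longer side, two consecutive coordinates of the bodies differ by at least $d/(n-1)$. The line through the middle of this gap is at distance greater than $1/(2n\sqrt{2M})=\delta/\sqrt{m_*}$ from every body. Along the arc no body moves farther than $\delta/\sqrt{m_*}$, so this line is a wall.

Walls and the free homotopy class persist under small perturbations of $\gamma$ in $E^*$. We may therefore assume that at every cut point the vectors $q_i-q_j$, $i<j$, are pairwise nonparallel, and that none is vertical or horizontal. Replace each arc $\xi$ whose wall is horizontal by three pieces: a rigid quarter turn of its initial configuration, the rotated arc $\ii\xi$, and the quarter turn back to its final configuration. The map $(\theta,u)\mapsto e^{\ii\theta}\xi(u)$, $0\le\theta\le\pi/2$, shows that the homotopy class is unchanged.

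The curve now consists of $N$ arcs with vertical walls and at most $2N$ quarter turns. The quarter turns are in general position by the choice of the cut points. Perturb the $N$ arcs into general position, keeping their endpoints and walls, and read off the braid word.

An arc with $p$ bodies to the left of its wall contributes a word without $\sigma_p^{\pm1}$, that is, one split braid. During a quarter turn each vector $q_i-q_j$ is vertical at most once, so a quarter turn contributes at most $n(n-1)/2$ letters. Hence $Z^k$ is a product of at most $N+n(n-1)N\le n^2N$ split braids. Lemma~\ref{lem:split} gives $|k|\le n^2N$, which implies \eqref{eq:loop}.
\end{proof}

This proves Proposition~\ref{prop:coercive}, and with it Theorem~\ref{thm:main}.

\medskip
\noindent\textbf{Declaration of AI usage.} This paper was written by an AI system.

\end{document}
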